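\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem~\ref{thm:main}}
\newtheorem*{thmB}{Theorem~\ref{thm:sharp}}
\newtheorem*{thmC}{Theorem~\ref{thm:leafless}}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\dgh}{d_{\mathrm{GH}}}
\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dis}{dis}

\begin{document}

\title[Optimal thresholds in metric graphs]{Optimal thresholds for the equality of Hausdorff and Gromov--Hausdorff distances in metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adams, Majhi, Manin, Virk, and Zava proved that a subset $X$ of a finite metric graph $G$ satisfies $\dgh(G,X)=\dH(G,X)$, under a condition at the leaves, once $\dgh(G,X)$ is less than $\frac1{24}$ of the shortest edge in the core of $G$. They asked whether this constant is optimal. We show that the optimal constant is $\frac1{12}$. More precisely, if $G$ has girth $\ell$ and the least distance between two branch points is $\beta$, then equality holds below the threshold $\min\{\frac{\ell}{10},\frac{\ell}{12}+\frac{\beta}{4}\}$. This threshold is best possible for every pair $(\ell,\beta)$, and just above it the ratio of the two distances can be arbitrarily small. For graphs without leaves, the optimal threshold in terms of the shortest edge is one ninth of its length.
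\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

There are two natural ways to measure how well a sample $X$ represents a metric space $G$ containing it. The Hausdorff distance $\dH(G,X)$ is the radius of the largest hole in the sample, and it is easy to compute. The Gromov--Hausdorff distance $\dgh(G,X)$ ignores the inclusion and compares $X$ and $G$ as abstract metric spaces. One always has $\dgh(G,X)\le\dH(G,X)$. The difficult direction is a lower bound, which has to exclude every other way of matching the two spaces.

Adams, Frick, Majhi, and McBride~\cite{AFMM} obtained such lower bounds for dense samples of closed Riemannian manifolds. The same comparison has since been studied for metric trees~\cite{IMT}, normed spaces~\cite{Jung}, and submanifolds of positive reach~\cite{BO}. For a finite metric graph $G$, Adams, Majhi, Manin, Virk, and Zava~\cite{AMMVZ} proved that the two distances are equal whenever
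\begin{equation}\label{eq:old}
\dgh(G,X)<\tfrac{e(G_0)}{24},
\end{equation}
provided that no leaf of $G$ is a farthest point from $X$. Here $e(G_0)$ is the length of the shortest edge of the core $G_0$. They showed that the optimal threshold for a circle is one sixth of its circumference, and their first open question is whether the constant in~\eqref{eq:old} is optimal. In this paper we determine the optimal threshold.

\subsection*{Overview of our results}
Let $\ell(G)$ be the girth of $G$, let $\beta(G)$ be the least distance between two distinct branch points, and set
\[
\tau(G)=\min\left\{\frac{\ell(G)}{10},\ \frac{\ell(G)}{12}+\frac{\beta(G)}{4}\right\}.
\]

\begin{thmA}
Let $G$ be a finite metric graph and let $X\subseteq G$. Suppose that some farthest point from $X$ is not a leaf. Then $\dgh(G,X)\ge\min\{\dH(G,X),\tau(G)\}$.
\end{thmA}

If $G$ has a loop, then $\tau(G)>\frac{\ell(G)}{12}\ge\frac{e(G_0)}{12}$. So the threshold in~\eqref{eq:old} is more than doubled, and it no longer degenerates when $G$ has short edges. The new threshold cannot be raised for any values of the two parameters.

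\begin{thmB}
For all $\ell,\beta,\varepsilon,D>0$ there are a finite metric graph $G$ with exactly one simple loop and a closed subset $X\subseteq G$ containing all leaves, such that
\[
\ell(G)=e(G_0)=\ell,\qquad \beta(G)=\beta,\qquad \dgh(G,X)\le\tau(G)+\varepsilon,\qquad \dH(G,X)\ge D.
\]
\end{thmB}

Letting $\beta\to0$ answers the question of~\cite{AMMVZ}: the optimal replacement for $\frac{e(G_0)}{24}$ is $\frac{e(G_0)}{12}$. Since $D$ is arbitrary, not even an inequality $\dgh\ge c\cdot\dH$ with a fixed $c>0$ survives above the threshold.

For graphs without leaves the core is the whole graph, and there is no hypothesis on the position of $X$. In view of the circle, one might expect the threshold $\frac{e(G)}{6}$ here. The answer is different.

\begin{thmC}
Let $G$ be a finite metric graph without leaves and let $X\subseteq G$. Then $\dgh(G,X)\ge\min\{\dH(G,X),\frac{e(G)}{9}\}$.
\end{thmC}

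Theorem~\ref{thm:sharp-leafless} shows that $\frac19$ is optimal. It also shows that, in terms of the girth alone, $\frac1{12}$ remains optimal among graphs without leaves. Finally, Theorem~\ref{thm:leaves} gives the exact condition needed at the leaves: for sufficiently dense $X$, the two distances differ if and only if the farthest point from $X$ is unique and is a leaf.

Several ingredients come from earlier work. From~\cite{AMMVZ} we take geodesic interpolation of a discontinuous function, the connectedness of thickenings, and the folding of a circle onto a tripod. Shifting along the summands of a wedge is the idea of their tree counterexample, itself modeled on~\cite{AFMM}. Building a left homotopy inverse of a map with small fibers is a standard device in systolic geometry; see~\cite{Gromov}. The constant $\frac1{12}$ is the one suggested by the method of~\cite{AFMM}, since Vietoris--Rips complexes of $G$ have the homotopy type of $G$ at scales below $\frac{\ell(G)}3$~\cite{Virk}. It also appears in the lower bound of~\cite{LMO} for the distance from a circle to a simply connected geodesic space. Rodr\'iguez Mart\'in~\cite{RM} improved that bound to the sharp value of one eighth of the circumference; our examples go below this because the samples are not geodesic spaces. What is new here is the finer analysis of fibers that gives $\tau(G)$ and $\frac{e(G)}9$, together with the matching examples.\footnote{If we recall correctly, an early preprint version of~\cite{AMMVZ} stated a threshold of one twelfth of the shortest non-leaf edge. In that normalization Theorem~\ref{thm:main} gives one tenth, which is optimal by Theorem~\ref{thm:sharp} with $\beta=\ell$.}

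\subsection*{Organization of the paper}
Section~\ref{sec:background} fixes notation, and Section~\ref{sec:examples} constructs the examples. We prove the threshold $\tau(G)$ in Section~\ref{sec:graphs} and the threshold $\frac{e(G)}9$ in Section~\ref{sec:leafless}. Section~\ref{sec:leaves} treats the condition at the leaves, and Section~\ref{sec:conclusion} lists what remains open.

\section{Background and notation}\label{sec:background}

Our general reference for metric geometry is~\cite{BBI}.

\subsection{Metric graphs}
A \emph{finite metric graph} is a connected graph with finitely many edges of positive length, equipped with its path metric. Loops and multiple edges are allowed, and we exclude the one-point graph. A \emph{direction} at $y\in G$ is a germ of an arc starting at $y$, and $\deg y$ is the number of directions. Points of degree one are \emph{leaves}, and points of degree at least three are \emph{branch points}.

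Unless $G$ is a circle, we take its vertices to be the leaves and branch points, and $e(G)$ is the length of its shortest edge. For a circle, $e(G)$ is the circumference. The \emph{core} $G_0$ is the smallest connected subgraph containing all simple loops. The \emph{girth} $\ell(G)$ is the length of a shortest simple loop, so $\ell(G)\ge e(G_0)$. We put $\ell(G)=\infty$ for a tree, and $\beta(G)=\infty$ if $G$ has fewer than two branch points.

A closed path of length less than $\ell(G)$ is null-homotopic. We use three standard consequences.
\begin{itemize}
\item Points $a,b$ with $d(a,b)<\frac{\ell(G)}2$ are joined by a unique geodesic $[a,b]$.
\item A closed ball of radius less than $\frac{\ell(G)}2$ is a tree.
\item A geodesic triangle of perimeter less than $\ell(G)$ lifts to the universal cover, and so it is a possibly degenerate tripod.
\end{itemize}

\subsection{Hausdorff and Gromov--Hausdorff distances}
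All subsets $X\subseteq G$ are nonempty. We write $X^r=\{y\in G\mid d(y,X)<r\}$. The Hausdorff distance is $\dH(G,X)=\max_{y\in G}d(y,X)$, and a point attaining this maximum is a \emph{farthest point} from $X$.

The \emph{distortion} of a relation $\mathcal R$ between metric spaces is the supremum $\dis(\mathcal R)$ of $|d(a,a')-d(b,b')|$ over $(a,b),(a',b')\in\mathcal R$. The distortion of a function, continuous or not, is that of its graph. The Gromov--Hausdorff distance is half the infimal distortion of a \emph{correspondence}, that is, of a relation projecting onto both spaces. Thus $\dgh(G,X)<r$ yields a function $f\colon G\to X$ with $\dis(f)<2r$. Conversely, $\dgh(G,f(G))\le\frac12\dis(f)$ for every function $f$. Neither distance changes when $X$ is replaced by its closure.

The next lemma is a form of an observation in~\cite{AMMVZ}.

\begin{lemma}\label{lem:connected}
If $\dgh(G,X)<r$, then $X^r$ is connected.
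\end{lemma}

\begin{proof}
Take a correspondence of distortion less than $2r$, and let $x,x'\in X$. Join points of $G$ corresponding to $x$ and $x'$ by a chain with very short steps. This gives a chain in $X$ from $x$ to $x'$ with steps shorter than $2r$, and geodesics between its consecutive points lie in $X^r$. Every point of $X^r$ is joined to $X$ inside $X^r$.
\end{proof}

\section{Above the threshold the ratio can be arbitrarily small}\label{sec:examples}

Each example starts from a function that sends a loop into a tree with little distortion. We turn it into a self-map of a larger graph by adding many summands, each a slight deformation of the previous one.

\begin{lemma}\label{lem:wedge}
Let $A_0,\dots,A_n$ be pointed metric spaces, and let $f_i\colon A_i\to A_{i+1}$ be functions preserving base points, with indices modulo $n+1$. Suppose that $\dis(f_0)\le\delta$ and that $\dis(f_i)\le\varepsilon\le\delta$ for $i\ge1$. Then the induced self-map $f$ of $G=A_0\vee\dots\vee A_n$ satisfies $\dgh(G,f(G))\le\frac{\delta+\varepsilon}2$.
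\end{lemma}

\begin{proof}
Let $p$ be the wedge point, and let $x\in A_i$ and $y\in A_j$ with $i\ne j$. Then $d(x,y)=d(x,p)+d(p,y)$, and likewise for the images. So $d(x,y)$ changes by at most $\dis(f_i)+\dis(f_j)$. Hence $\dis(f)\le\delta+\varepsilon$.
\end{proof}

A \emph{lollipop} is a circle with a segment, the \emph{stick}, attached at one point. Its base point is the free end of the stick.

\subsection{Graphs with one loop}

\begin{theorem}\label{thm:sharp}
For all $\ell,\beta,\varepsilon,D>0$ there are a finite metric graph $G$ with exactly one simple loop and a closed subset $X\subseteq G$ containing all leaves, such that
\[
\ell(G)=e(G_0)=\ell,\qquad \beta(G)=\beta,\qquad \dgh(G,X)\le\tau(G)+\varepsilon,\qquad \dH(G,X)\ge D.
\]
\end{theorem}

\begin{proof}
Rescale so that $\min\{\frac\ell{10},\frac\ell{12}+\frac\beta4\}=\frac12$. We may assume $\varepsilon\le1$ and $D\ge\beta$. Either $\ell=5$ and $\beta\ge\frac13$, or $\ell=6-3\beta$ and $\beta<\frac13$. In these two cases, define $F\subseteq\R/\ell\Z$ by
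\[
F=\{0,1,2,3,4\}\qquad\text{and}\qquad F=\{0,\ \beta,\ 2-\beta,\ 2,\ 4-2\beta,\ 4-\beta\},
\]
respectively. In both cases $F$ has diameter $2$. Let $Q$ be the lollipop with circle $\R/\ell\Z$ and a stick of length $D$ attached at $0$, and put $s(x)=d(x,F)$.

\smallskip
\noindent\textbf{Step 1: Map $Q$ to a tree with distortion at most $1$.}
The set $F$ cuts $Q$ into \emph{pieces}: the stick, \emph{short} arcs of length at most $1$, and, in the second case, three \emph{long} arcs of length $2-2\beta$. Assign each point of $F$ to one adjacent arc. We map each piece to its own rooted tree and identify all the roots to a point $o$. The function $f_0$ will always satisfy $d(f_0(x),o)=s(x)+\frac12$.

If $x,y$ lie in different pieces, then
\[
d(f_0(x),f_0(y))=s(x)+s(y)+1\qquad\text{and}\qquad s(x)+s(y)\le d(x,y)\le s(x)+s(y)+2.
\]
So their distance changes by at most $1$. For the stick and for each short arc, the rooted tree is a segment. The stick is then mapped isometrically. On a short arc we have $0\le|s(x)-s(y)|\le d(x,y)\le1$, so again the change is at most $1$.

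For a long arc we use a comb. Its spine is a segment starting at $o$, and two teeth are attached at distance $k\beta$ from $o$ for each of finitely many $k=1,2,\dots$. One tooth serves each half of the arc; the midpoint is assigned to either half. Let $k(x)$ be the integer with
\[
s(x)<k(x)\beta\le s(x)+\beta.
\]
Send $x$ to the point at distance $s(x)+\frac12$ from $o$ on the tooth with index $k(x)$ that serves the half containing $x$. This is possible because $\beta<\frac12$. Points sent to the same tooth keep their distance. For points sent to different teeth, with $\Delta=s(y)-s(x)\ge0$, we have
\[
d(f_0(x),f_0(y))=s(x)+s(y)+1-2k(x)\beta\in[\Delta+1-2\beta,\ \Delta+1].
\]
Since $\Delta\le d(x,y)\le2-2\beta$, the change is at most $1$.

Let $T$ be the convex hull of the closure of $f_0(Q)$, based at the image $p$ of the base point of $Q$. Every leaf of $T$ lies in the closure of $f_0(Q)$. The branch points of $T$ are at distance at least $\beta$ from each other and from $p$.

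\smallskip
\noindent\textbf{Step 2: Shrink the tree.}
Let $A_0=Q$. Let $A_1=T\supseteq A_2\supseteq\dots\supseteq A_n=\{p\}$ be closed balls about $p$ in $T$ whose radii decrease in steps of at most $\frac\varepsilon2$. The nearest-point retractions $f_i\colon A_i\to A_{i+1}$ are onto and have distortion at most $\varepsilon$. Let $f_n$ send $p$ to the base point of $Q$.

Form $G$ and $f$ as in Lemma~\ref{lem:wedge}, and let $X$ be the closure of $f(G)$. Then $\dgh(G,X)\le\frac12+\varepsilon$. The set $X$ contains all leaves and meets $Q$ only in the wedge point, so $\dH(G,X)\ge D$. The only simple loop has length $\ell$, and $\beta(G)\ge\beta$.

To obtain $\beta(G)=\beta$ exactly, attach a tripod to the wedge point by the end of a leg of length $\beta$. Add it to $X$ and extend $f$ by the identity. The estimates do not change.
\end{proof}

\subsection{Graphs without leaves}
Without leaves we cannot shrink the target to a point. Instead we deform it back to the source.

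By a \emph{deformation} of pointed graphs we mean a finite sequence of linear changes of edge lengths, in which edges may collapse to points or open up from points. If the edge lengths change by a total of at most $\varepsilon$, then so does every distance, each edge being parametrized proportionally to length. This gives a function of distortion at most $\varepsilon$ that preserves base points; for a point that opens up, choose any representative.

Now suppose that $f_0\colon A\to B$ preserves base points, that $\dis(f_0)\le\delta$, and that some point of $B$ is at distance at least $D$ from $f_0(A)$. Suppose also that $B$ deforms to $A$ through graphs whose only leaf is the base point. Apply Lemma~\ref{lem:wedge} with $A_0=A$, $A_1=B$, and closely spaced stages $A_2,\dots,A_n$ of the deformation, $n\ge2$. We get a graph $G$ without leaves and a subset $X=f(G)$ with
\begin{equation}\label{eq:cycle}
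\dgh(G,X)\le\tfrac{\delta+\varepsilon}2\qquad\text{and}\qquad\dH(G,X)\ge D.
\end{equation}

\begin{theorem}\label{thm:sharp-leafless}
Let $\varepsilon,D>0$. There are finite metric graphs $G$ without leaves and subsets $X\subseteq G$ with $\dH(G,X)\ge D$ of each of the following kinds:
\begin{enumerate}
\item[(a)] $e(G)=9$ and $\dgh(G,X)\le1+\varepsilon$;
\item[(b)] $\ell(G)=6$ and $\dgh(G,X)\le\frac12+\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $\varepsilon\le1$.

(a) Let $A$ be the lollipop with circle $\R/9\Z$ and a stick of length $9$ attached at the point $1$. Let $B$ be a lollipop with a circle of length $2D+10$ and a stick of length $9+\frac52$. It contains an isometrically embedded tripod whose leg $0$ is the stick and whose legs $1$ and $2$ are arcs of length $\frac52$.

For $j\in\{0,1,2\}$ and $t\in[0,3)$, let $f_0$ send $3j+t$ to the point of leg $j$ at distance
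\[
h(t)=\tfrac52-|t-1|
\]
from the center. Let $f_0$ send the stick of $A$ isometrically onto the part of leg $0$ beyond $f_0(1)$. We check that $\dis(f_0)\le2$. For a point $u$ on the stick and $x$ on the circle, the change in $d(u,x)$ equals the change in $d(1,x)$. So it suffices to consider two points of the circle.

For points $3j+t$ and $3j+t'$, the change is $0$ if $t,t'$ lie on the same side of $1$. Otherwise it is $2\min\{|t-1|,|t'-1|\}\le2$.

The points $3j+t$ and $3(j+1)+t'$ are at distance $d=\min\{3-t+t',\,6+t-t'\}$. Their images are at distance
\[
d'=5-|t-1|-|t'-1|\le5-|t-t'|\le d+2.
\]
The inequality $d'\ge d-2$ says that $d+|t-1|+|t'-1|\le7$. If $t\ge1$, the left side is at most $2+t'+|t'-1|\le7$. If $t\le1\le t'$, it is at most $6$. If $t,t'\le1$, it is at most $\frac92+2$.

The point of $B$ opposite the stick is at distance more than $D$ from $f_0(A)$. Deform $B$ to $A$ by changing its two edge lengths linearly. Both remain at least $9$, so $e(G)=9$, and~\eqref{eq:cycle} applies with $\delta=2$.

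(b) Let $k$ be a large multiple of $6$, and let $a_i=6i/k\in\R/6\Z$ for $0\le i<k$. Let $Z_0$ be a unit segment, and let $Z_1,\dots,Z_{k-1}$ be lollipops with unit sticks and circles of length $6$. Form $A$ by attaching each $Z_i$ to $a_i$ by a leaf. The base point is the free end of $Z_0$.

Let $g$ fold $\R/6\Z$ onto a tripod with unit legs, sending each of the arcs $[0,2]$, $[2,4]$, $[4,6]$ out and back along its own leg at unit speed. Then $d(x,y)-2\le d(g(x),g(y))\le d(x,y)$. Form $B$ from the tripod by joining each $Z_i$ to $g(a_i)$ with a new segment of length $\frac12$. Attach one more lollipop at the center, with a stick of length $D$ and a circle of length $6$.

Let $f_0$ be the identity on each $Z_i$, and send every other point to the image of a nearest $a_i$. Distances between points of $Z_i$ and $Z_j$, for $i\ne j$, change by
\[
1+d(g(a_i),g(a_j))-d(a_i,a_j)\in[-1,1].
\]
So $\dis(f_0)\le1+\frac6k$, and the extra circle is at distance at least $D$ from $f_0(A)$.

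To deform $B$ to $A$, collapse the tripod, the new segments, and the extra stick. The result is a circle of length $6$ with all the $Z_i$ attached at one point. Then slide the attaching points to the positions $a_i$. Every simple loop has length $6$ throughout, so $\ell(G)=6$. Now apply~\eqref{eq:cycle} with $\frac6k\le\varepsilon$.
\end{proof}

\section{Metric graphs with coefficient $1$ up to the optimal threshold}\label{sec:graphs}

We write $\ell=\ell(G)$ and $\beta=\beta(G)$, and normalize the bound on the distortion to be $1$.

\subsection{From arbitrary functions to continuous maps}\label{sub:interpolation}
Assume $\ell>4$, and let $f\colon G\to G$ satisfy $\dis(f)<1$. Choose $\eta>0$ with $\dis(f)+5\eta<1$. Subdivide $G$ into \emph{cells} of length at most $\eta$, whose endpoints we call \emph{nodes}. We include among the nodes all vertices and any prescribed finite set.

For each node $u$, choose a point $\phi(u)$ of degree two within $\eta$ of $f(u)$, using distinct points for distinct nodes. Extend $\phi$ over each cell as a geodesic of constant speed. These geodesics have length at most $\dis(f)+3\eta$. So $\phi\colon G\to G$ is a continuous map with finite fibers, and
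\begin{equation}\label{eq:image}
\phi(G)\subseteq f(G)^{1/2}.
\end{equation}

For $a\in G$, choose a cell containing $a$. Let $I_a$ be its image, and call the endpoints $a^-,a^+$ of $I_a$ the \emph{anchors} of $a$. Since $\dis(f)+4\eta<1$, we have
\begin{equation}\label{eq:anchors}
\bigl|d(a^\pm,b^\pm)-d(a,b)\bigr|\le1\qquad\text{for all $a,b\in G$ and all choices of signs.}
\end{equation}
Every point of $I_b$ is within $\frac12$ of an anchor of $b$. Hence
\begin{equation}\label{eq:onsegment}
d(a,b)\le\tfrac32\qquad\text{whenever an anchor of $a$ lies on $I_b$.}
\end{equation}

Let $m_a\in[0,\frac12]$ be the distance from $\phi(a)$ to the nearer anchor of $a$. Both anchors are at distance between $m_a$ and $1-m_a$ from $\phi(a)$.

If $\phi(a)$ is a branch point, then $a$ is interior to its cell, and $I_a$ passes through $\phi(a)$ along two distinct directions. We say that $a$ \emph{uses} these directions. Two points of such a fiber \emph{share} a direction if both use it.

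\begin{lemma}\label{lem:fibers}
Suppose $\phi(a)=\phi(b)=y$.
\begin{enumerate}
\item[(i)] We have $d(a,b)\le1+m_a+m_b\le2$.
\item[(ii)] If $y$ is not a branch point, then $d(a,b)\le\max\{\frac32,2-\beta\}$.
\item[(iii)] If $y$ is a branch point and $a,b$ share a direction, then
\[
d(a,b)\le\max\{2,3-2\beta\}-m_a-m_b.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is~\eqref{eq:anchors} for the nearer anchors. For the rest, note that $I_a$ and $I_b$ lie in the closed unit ball about $y$, which is a tree.

(ii) The set $J=I_a\cap I_b$ is a segment, possibly a single point, containing $y$. If an endpoint of $J$ is an anchor of $a$ or $b$, apply~\eqref{eq:onsegment}. Otherwise $y$ is interior to both $I_a$ and $I_b$. As $y$ has degree two, $J$ is not a point. The two segments separate at both ends of $J$, so these ends are branch points, and $J$ has length at least $\beta$. Label the anchors so that $a^+$ and $b^+$ lie beyond the same end of $J$. Then
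\[
d(a^+,b^+)+d(a^-,b^-)\le2-2\beta.
\]
One of the two terms is at most $1-\beta$, and~\eqref{eq:anchors} gives $d(a,b)\le2-\beta$.

(iii) Let $a^+,b^+$ be the anchors in the shared direction. Their distances from $y$ are numbers $p\in[m_a,1-m_a]$ and $q\in[m_b,1-m_b]$. If one of $[y,a^+]$ and $[y,b^+]$ contains the other, then $d(a^+,b^+)=|p-q|\le1-m_a-m_b$. Otherwise they separate at a branch point different from $y$, and
\[
d(a^+,b^+)\le p+q-2\beta\le2-2\beta-m_a-m_b.
\]
Now apply~\eqref{eq:anchors}.
\end{proof}

\subsection{Fibers do not surround loops}
Part (i) of Lemma~\ref{lem:fibers} already prevents a fiber from surrounding a loop when $\ell>6$. To reach the optimal range we combine it with part (iii), in which the weights $m_a$ have the opposite sign. The following lemma makes them cancel.

\begin{lemma}\label{lem:circle}
Let $F$ be a nonempty finite subset of a circle of length $P>5$, with weights $m_a\in[0,\frac12]$ for $a\in F$. Suppose that every complementary arc has length at most $2$, and that for some constant $M$,
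\begin{align*}
d(a,b)&\le1+m_a+m_b&&\text{for all $a,b\in F$,}\\
d(a,b)&\le M-m_a-m_b&&\text{for all consecutive $a,b\in F$.}
\end{align*}
Then $P\le\frac32(1+M)$.
\end{lemma}

\begin{proof}
Lift $F$ and its weights to a $P$-periodic set $\widetilde F\subseteq\R$. For $x\in\widetilde F$, let $x'$ be the last point of $\widetilde F$ in $[x,x+2]$, and let $N(x)$ be the next point of $\widetilde F$ after $x'$. Since $F$ has diameter at most $2$, the interval $(x+2,x+P-2)$ misses $\widetilde F$. Therefore
\begin{equation}\label{eq:N}
N(x)\ge x+P-2\qquad\text{and}\qquad N(x)-x'\ge P-4>1.
\end{equation}
Both $x'-x$ and $N(x)-x'$ are at most $2<\frac P2$, so they are distances in the circle. Adding the two hypotheses gives
\begin{equation}\label{eq:telescope}
N(x)-x\le1+M+m_x-m_{N(x)}.
\end{equation}

Now let $x$ be a value of $N$. By~\eqref{eq:N}, the interval $[x-1,x)$ misses $\widetilde F$, and hence so does $[x+2P-1,x+2P)$. On the other hand,
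\[
N^3(x)\ge x+3P-6>x+2P-1.
\]
So $N^3(x)\ge x+2P$. Iterating this and summing~\eqref{eq:telescope}, we obtain
\[
2Pn\le N^{3n}(x)-x\le3n(1+M)+\tfrac12
\]
for all $n$. Let $n\to\infty$.
\end{proof}

A \emph{polygon} in a fiber of $\phi$ is a closed path made of geodesics between finitely many points of that fiber. The geodesics themselves may leave the fiber. They are unique, because fibers have diameter at most $2<\frac\ell2$.

\begin{lemma}\label{lem:polygons}
If $\ell>\max\{5,6-3\beta\}$, then every polygon in a fiber of $\phi$ is null-homotopic in $G$.
\end{lemma}

\begin{proof}
Consider the fiber over $y$. If $y$ is not a branch point, then by Lemma~\ref{lem:fibers}(ii) every triangle in the fiber has perimeter at most $\max\{\frac92,6-3\beta\}<\ell$. It is therefore null-homotopic, and polygons decompose into triangles.

Let $y$ be a branch point, and suppose that some polygon in its fiber is not null-homotopic. Since the fiber is finite, there is a shortest such polygon $\gamma$. Parametrize it by arc length on a circle of length $P$, so $P\ge\ell>5$. Let $F$ be the set of parameters mapped into the fiber. We may regard all of them as corners of $\gamma$.

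The map $\gamma$ preserves the distance between any two points of $F$. Otherwise the geodesic between their images would be shorter than both arcs between them. It would cut $\gamma$ into two shorter polygons, at least one of which is not null-homotopic. We thus identify $F$ with a subset of the fiber. Each complementary arc is mapped to a geodesic $[a,b]$ of length at most $2$ whose interior misses the fiber.

We claim that such consecutive points $a,b$ share a direction. Let $z\in[a,b]$, say with $d(z,a)\le1$, and let $z^+$ be an anchor within $\frac12$ of $\phi(z)$. By~\eqref{eq:anchors}, the triangle with corners $z^+,a^-,a^+$ has sides at most $2,2,1$. Its perimeter is less than $\ell$, so it is a tripod. Since $y\in[a^-,a^+]$, it follows that $d(z^+,y)\le2$. Thus $\phi([a,b])$ lies in the closed ball of radius $\frac52<\frac\ell2$ about $y$, which is a tree. The image of the interior of $[a,b]$ is connected and misses $y$, so it lies in a single branch of this tree at $y$. Both $a$ and $b$ use the direction of that branch, proving the claim.

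By parts (i) and (iii) of Lemma~\ref{lem:fibers}, we may apply Lemma~\ref{lem:circle} with $M=\max\{2,3-2\beta\}$. It gives $\ell\le P\le\max\{\frac92,6-3\beta\}$, a contradiction.
\end{proof}

\subsection{Covering the core}

\begin{proposition}\label{prop:core}
Let $G$ be a finite metric graph, and let $f\colon G\to G$ be a function with $\frac12\dis(f)<r<\tau(G)$. Then $G_0\subseteq f(G)^r$.
\end{proposition}

\begin{proof}
Rescale so that $r=\frac12$. The hypothesis becomes $\dis(f)<1$ and $\ell>\max\{5,6-3\beta\}$. Construct $\phi$ as above and put $Y=\phi(G)$. Subdivide $Y$ at the images of the nodes and at the vertices of $G$ that it contains. Subdivide $G$ at all preimages of these points. Then $\phi$ maps each edge of the subdivided $G$ homeomorphically onto an edge of $Y$.

We construct a map $\psi\colon Y\to G$. For each vertex $y$ of $Y$, choose $\psi(y)\in\phi^{-1}(y)$. To an oriented edge $aa'$ of $G$ lying over an oriented edge $yy'$ of $Y$, associate the path
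\[
\omega(aa')=[\psi(y),a]\cdot aa'\cdot[a',\psi(y')].
\]
Let $bb'$ lie over the same oriented edge. The closed path $aa'\cdot[a',b']\cdot b'b\cdot[b,a]$ has length at most $4+2\eta<\ell$, so it is null-homotopic. By Lemma~\ref{lem:polygons}, so are the triangles with corners $\psi(y),a,b$ and $\psi(y'),a',b'$. Hence $\omega(aa')$ and $\omega(bb')$ are homotopic relative to their endpoints. Define $\psi$ on $yy'$ to be any one of these paths.

For a closed edge path in $G$, its image under $\psi\circ\phi$ is homotopic to the product of the paths $\omega(aa')$ over its edges. The connecting geodesics cancel in pairs. So $\psi\circ\phi$ induces the identity on $H_1(G)$, and the first Betti number of $Y$ is at least that of $G$. Removing an open arc from a simple loop lowers the first Betti number, so $Y$ contains every simple loop. Being connected, it contains $G_0$. We conclude by~\eqref{eq:image}.
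\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a finite metric graph and let $X\subseteq G$. Suppose that some farthest point from $X$ is not a leaf. Then
\[
\dgh(G,X)\ge\min\{\dH(G,X),\tau(G)\}.
\]
In particular, $\dgh(G,X)=\dH(G,X)$ whenever $\dgh(G,X)<\tau(G)$.
\end{theorem}

\begin{proof}
Let $z$ be a farthest point that is not a leaf, and suppose $\dgh(G,X)<r<\tau(G)$. It suffices to show that $z\in X^r$, and we may assume $z\notin X$. There is a function $f\colon G\to X$ with $\dis(f)<2r$. If $z\in G_0$, then $z\in X^r$ by Proposition~\ref{prop:core}.

Otherwise $z$ lies on no simple loop and has degree at least two, so $G\setminus\{z\}$ is disconnected. Every component meets $X$, since a point $w$ in a component missing $X$ would satisfy $d(w,X)=d(w,z)+d(z,X)>d(z,X)$. The set $X^r$ is connected by Lemma~\ref{lem:connected}, so it contains $z$.
\end{proof}

\section{Metric graphs without leaves}\label{sec:leafless}

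In Theorem~\ref{thm:sharp}, the loop is sent into a tree with many spare directions. In a graph with long edges and no leaves, a counting argument shows that no directions are spare. A loop can then be folded only by borrowing directions that other edges also use, and this costs more distortion.

\begin{proposition}\label{prop:leafless}
Let $G$ be a finite metric graph without leaves that is not a circle. Let $f\colon G\to G$ be a function with $\frac12\dis(f)<r<\frac{e(G)}9$. Then $f(G)^r=G$.
\end{proposition}

\begin{proof}
Rescale so that $r=\frac12$. Then $e=e(G)>\frac92$ and $\ell,\beta\ge e$. The vertex set $V$ consists of the branch points. Fix $\rho$ with $\frac32<\rho<\frac e3$.

A \emph{leg} at $v\in V$ is a segment $H$ of length $\rho$ starting at $v$. We denote its other endpoint by $x_H$. There are $\deg v$ legs at $v$, and each edge contains two legs. The point $x_H$ is at distance at least $\rho$ from every other leg and every other edge. Legs at different vertices are at distance more than $\rho$ from each other.

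Construct $\phi$ as in Subsection~\ref{sub:interpolation}, with all the $x_H$ among the nodes. The \emph{tips} $t_H=\phi(x_H)$ are then not vertices. Lemma~\ref{lem:fibers} gives:
\begin{enumerate}
\item[(F1)] Fibers over points outside $V$ have diameter at most $\frac32$.
\item[(F2)] If $a,b$ lie over the same vertex and share a direction, then $d(a,b)\le2-m_a-m_b$. Averaging with $d(a,b)\le1+m_a+m_b$ also gives $d(a,b)\le\frac32$.
\end{enumerate}
By (F1), the tip $t_H$ is not in the image of any other leg or any other edge. Moreover, the images of legs at different vertices meet only in $V$. By~\eqref{eq:image}, it suffices to prove that $\phi$ is onto.

\smallskip
\noindent\textbf{Step 1: Every direction at a vertex belongs to exactly one leg.}
For $v\in V$, build a tree $T_v\subseteq G$ as follows. Start with the point $\phi(v)$. For each leg $H$ at $v$ in turn, add an arc in $\phi(H)$ that runs from $t_H$ to the tree built so far and meets it only at its end. Each of these tips is a leaf of $T_v$, so $T_v$ has at least $\deg v$ leaves. Writing $x_+=\max\{x,0\}$, we get
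\begin{equation}\label{eq:count1}
\sum_{o\in V}(\deg_{T_v}o-2)_+\ge\deg v-2.
\end{equation}
Different trees meet only in $V$, so they occupy disjoint sets of directions at each $o\in V$. Therefore
\begin{equation}\label{eq:count2}
\sum_{v\in V}(\deg_{T_v}o-2)_+\le\deg o-2,
\end{equation}
with equality only if a single tree occupies all directions at $o$.

Summing~\eqref{eq:count1} over $v$ and~\eqref{eq:count2} over $o$ shows that all these inequalities are equalities. So each vertex lies in exactly one tree, which occupies all its directions, and the leaves of $T_v$ are exactly the tips of the legs at $v$. There are $|V|$ trees, and each has a branch point. Hence each $T_v$ contains exactly one vertex $o(v)$.

Thus $T_v$ is a star with center $o(v)$ and half-open \emph{arms} $A_H$ ending at the tips $t_H$. All arms are pairwise disjoint, and every direction at a vertex starts exactly one of them. In particular, each open edge contains exactly two arms, one at each end, and exactly two tips.

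The star $T_v$ with its tips removed is open in $G$ and contains $\phi(v)$. For a leg $H$ at $v$, the path $\phi|_H$ avoids the other tips, so it stays in $T_v$ until it first reaches $t_H$. It follows that
\begin{equation}\label{eq:twolegs}
A_K\cup\{o(v)\}\cup A_{K'}\subseteq\phi(K\cup K')\qquad\text{for distinct legs $K,K'$ at $v$.}
\end{equation}

\smallskip
\noindent\textbf{Step 2: A missed point singles out a loop.}
Suppose that $y\notin\phi(G)$. Then $y$ lies in an open edge, between its two arms. Let $A_H$ be one of them, where $H$ is a leg at $v$, and put $o=o(v)$. Let $U$ be the open segment from $o$ to $y$ that contains $A_H$.

Let $C$ be the edge containing $H$, and let $H'$ be its other leg. We have $t_H\in U$ and $t_{H'}\notin U$, and $\phi$ can leave $U$ only through $o$. So some point $b\in C$ strictly between $x_H$ and $x_{H'}$ satisfies $\phi(b)=o$.

Call the legs at $v$ that are not contained in $C$ \emph{foreign}, and likewise their arms and the directions of those arms. Suppose that there are at least two foreign legs and that $a\in C\cap\phi^{-1}(o)$ uses a foreign direction. By~\eqref{eq:twolegs} and (F1), there are points arbitrarily near $a$ that are within $\frac32$ of a foreign leg. Hence
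\begin{equation}\label{eq:foreign}
\text{$a$ is within $\tfrac32$ of a foreign leg.}
\end{equation}
The point $b$ is at distance at least $\rho$ from all foreign legs. So, if there are at least two of them, $b$ uses no foreign direction.

If $C$ were not a loop, then all but one of the directions at $o$ would be foreign, whereas $b$ uses two. Thus $C$ is a loop at $v$. Furthermore, either $\deg o=\deg v=3$, or $b$ uses exactly the directions of $A_H$ and $A_{H'}$.

\smallskip
\noindent\textbf{Step 3: The fiber of $o$ is dense in this loop.}
The loop $C$ is an isometrically embedded circle of length $L>\frac92$. Put $F=C\cap\phi^{-1}(o)$.

The set $\phi(C)$ avoids $y$ and all tips except $t_H$ and $t_{H'}$. These avoided points meet every open edge, because $y$ and $t_H$ lie in the same edge. Hence $\phi(C)$ lies in a star centered at $o$ that contains no other vertex. Each arc of $C\setminus F$ is therefore mapped into a single segment issuing from $o$. In particular, consecutive points of $F$ share a direction.

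Each such arc has length at most $\frac32$. Indeed, parametrize it by $[0,g]$, and let $h$ be the position of its image along that segment. Then $h(0)=h(g)=0$, and $h>0$ in between. If $g>\frac32$, choose $t$ with $\frac32<t<\min\{g,\frac L2\}$. The function $u\mapsto h(u+t)-h(u)$ is positive at $0$ and negative at $g-t$. A zero of it gives two points at distance $t$ with the same image outside $V$, contrary to (F1).

Let $a\in F$. Its antipode in $C$ lies on a closed arc between consecutive points $p,q\in F$. So $L=d(a,p)+d(p,q)+d(q,a)$, and Lemma~\ref{lem:fibers}(i) and (F2) give
\begin{equation}\label{eq:first}
L\le(1+m_a+m_p)+(2-m_p-m_q)+(1+m_q+m_a)=4+2m_a.
\end{equation}
Also, one of $d(a,p)$ and $d(a,q)$ is at least $\frac12(L-\frac32)>\frac32$. Taking $a=b$ and using (F2), we find a point of $F$ that shares no direction with $b$. This is impossible if $\deg o=3$. So there are at least two foreign legs, $b$ uses exactly the two directions that are not foreign, and some point of $F$ uses a foreign direction.

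\smallskip
\noindent\textbf{Step 4: Choose the point $a$.}
Put $s(x)=d(x,v)$. Parametrize $C$ by $[0,L]$, with $v$ at both ends and $b\ge\frac L2$. Then $s(b)=L-b\ge\rho$.

Starting at $b$, walk around $C$ in the decreasing direction until the first point $a\in F$ that uses a foreign direction. Each point of $F$ met on the way, including $a$, shares a direction with the previous one, and hence with $b$. So each is within $\frac32$ of $b$. The steps have length at most $\frac32$ and $L-\frac32>3$, so by induction the length walked never exceeds $\frac32$. Thus $0<a<b$ and $d(a,b)=b-a$.

By~\eqref{eq:foreign} we have $s(a)\le\frac32$. Since $L-a>\rho$, this forces $s(a)=a$. By (F2),
\begin{equation}\label{eq:split}
L=s(a)+d(a,b)+s(b)\le s(a)+s(b)+2-m_a-m_b.
\end{equation}

\smallskip
\noindent\textbf{Step 5: Estimate the cost of a foreign direction.}
We claim that
\begin{equation}\label{eq:cost}
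s(a)+s(b)\le3-m_a+m_b.
\end{equation}
Let $a^+$ be an anchor of $a$ in the direction of a foreign arm $A_K$, and put $\alpha=d(o,a^+)\in[m_a,1]$. Since $I_a$ avoids $t_K$, we have $a^+\in A_K$. Choose another foreign leg $K'$. By~\eqref{eq:twolegs}, there are $z,w\in K\cup K'$ with $\phi(z)=a^+$ and $\phi(w)=o$. The loop $C$ meets the rest of $G$ only in $v$, so
\[
d(a,z)=s(a)+s(z)\qquad\text{and}\qquad d(b,w)=s(b)+s(w).
\]

Suppose first that $s(z)+s(w)\ge\frac12$. We have $d(a,z)\le\frac32$ by~\eqref{eq:onsegment}, and $d(b,w)\le\frac32+m_b$ by Lemma~\ref{lem:fibers}(i). Hence $s(a)+s(b)\le\frac52+m_b$, which implies~\eqref{eq:cost}.

Suppose now that $s(z)+s(w)<\frac12$. Since $a^+\in I_z$, some anchor $z^+$ lies in the edge containing $A_K$, at or beyond $a^+$ as seen from $o$. Its distance from $o$ is some $\zeta\in[\alpha,\alpha+1]$. Some anchor $w^+$ lies in a different direction from $o$, at a distance $\xi\le1$. By~\eqref{eq:anchors},
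\[
s(a)+s(z)\le1+\zeta-\alpha,\qquad s(b)+s(w)\le1+m_b+\xi,\qquad d(z^+,w^+)\le1+s(z)+s(w)<\tfrac32.
\]
The arc from $z^+$ through $o$ to $w^+$ has length $\zeta+\xi\le3$. It must be the geodesic from $z^+$ to $w^+$, since otherwise the two arcs together would contain a simple loop of length less than $\frac92$. So $\zeta+\xi\le1+s(z)+s(w)$. Adding the first two displayed inequalities now gives $s(a)+s(b)\le3-\alpha+m_b$, which proves~\eqref{eq:cost}.

By~\eqref{eq:split} and~\eqref{eq:cost}, we have $L\le5-2m_a$. Adding~\eqref{eq:first} gives $2L\le9$, a contradiction. Hence $\phi$ is onto.
\end{proof}

\begin{theorem}\label{thm:leafless}
Let $G$ be a finite metric graph without leaves and let $X\subseteq G$. Then
\[
\dgh(G,X)\ge\min\left\{\dH(G,X),\tfrac{e(G)}9\right\}.
\]
\end{theorem}

\begin{proof}
If $G$ is a circle, then $\dgh(G,X)\ge\min\{\dH(G,X),\frac{e(G)}6\}$ by~\cite[Section~5]{AMMVZ}. Otherwise, suppose $\dgh(G,X)<r<\frac{e(G)}9$, and choose $f\colon G\to X$ with $\dis(f)<2r$. Proposition~\ref{prop:leafless} gives $X^r=G$, so $\dH(G,X)\le r$.
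\end{proof}

\section{The exact assumption on the leaves}\label{sec:leaves}

Theorem~\ref{thm:main} says nothing when all farthest points are leaves. For sufficiently dense samples we can settle this case too.

\begin{theorem}\label{thm:leaves}
For every finite metric graph $G$ there is $\varepsilon_G>0$ with the following property. If $X\subseteq G$ and $\dgh(G,X)<\varepsilon_G$, then $\dgh(G,X)<\dH(G,X)$ if and only if the farthest point from $X$ is unique and is a leaf.
\end{theorem}

\begin{proof}
Fix $\eta>0$ smaller than half the length of every edge. There is a positive $\varepsilon_G\le\tau(G)$ such that every function $G\to G$ of distortion less than $2\varepsilon_G$ is uniformly within $\eta$ of an isometry. Indeed, by the Arzel\`a--Ascoli argument, functions whose distortions tend to zero have a subsequence converging uniformly to an isometric embedding $G\to G$. Such an embedding is onto, because $G$ is compact.

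Assume that $X$ is closed, and put $h=\dH(G,X)$. Let $f\colon G\to X$ be any function with $\dis(f)<2\varepsilon_G$. Precomposing with an isometry does not change the distortion, so we may assume $d(f(x),x)\le\eta$ for all $x$. In particular $h\le\eta$. There are three cases.

If some farthest point is not a leaf, then $\dgh(G,X)=h$ by Theorem~\ref{thm:main}.

Suppose that two distinct leaves $v,w$ are farthest points. The points $f(v)$ and $f(w)$ lie on the edges at $v$ and $w$, at distances between $h$ and $\eta$ from these leaves. So $d(f(v),f(w))\le d(v,w)-2h$, and $\dis(f)\ge2h$. As $f$ was arbitrary, $\dgh(G,X)=h$.

Finally, suppose that the only farthest point is a leaf $v$, and let $x_v\in X$ be the point nearest to it. On the compact set $G\setminus[v,x_v)$, the distance to $X$ is at most some $h'<h$. A nearest-point projection $G\to X$ is onto. It sends all of $[v,x_v]$ to $x_v$ and moves every other point by at most $h'$. Its distortion is therefore at most $h+h'$, and $\dgh(G,X)\le\frac{h+h'}2<h$.
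\end{proof}

\section{Conclusion and open questions}\label{sec:conclusion}

The optimal threshold for the equality $\dgh(G,X)=\dH(G,X)$ is now known in terms of the girth, of the shortest edge of the core, of the pair $(\ell,\beta)$, and, for graphs without leaves, of the shortest edge. These are optimal thresholds for classes of graphs. An individual graph, such as the circle, may do better. The following questions remain open.

\begin{question}
The examples in Theorem~\ref{thm:sharp} approach $\tau(G)$ from above. Can the equality fail when $\dgh(G,X)$ is exactly $\tau(G)$ and some farthest point is not a leaf?
\end{question}

\begin{question}
For graphs without leaves, the optimal threshold as a function of $(\ell,\beta)$ is $\frac\ell9$ when $\beta=\ell$, and it is at least $\tau(G)$ in general. What is it when $\beta<\ell$?
\end{question}

\begin{question}
The constant $\varepsilon_G$ in Theorem~\ref{thm:leaves} comes from a compactness argument. What is a good explicit value?
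\end{question}

\end{document}
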